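\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Maximal inequalities for convolution powers]{Weak type maximal inequalities of all orders for convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a probability measure $\mu$ on $\Z$, consider the maximal operators
\[
M_mf=\sup_{n\ge1}n^m\,|(\delta_0-\mu)^{*m}*\mu^{*n}*f|,\qquad m\ge0 .
\]
C.~Cuny asked for which $\mu$ they are of weak type $(1,1)$, and whether the set of measures for which this holds for every $m$ is convex and stable under convolution. He expected a negative answer to the latter question.

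We show that all the $M_m$ are of weak type $(1,1)$ if and only if, for each $m$, the operators inside the supremum are of weak type $(1,1)$ uniformly in $n$. We deduce that the set in question is convex and stable under convolution. It is strictly larger than the set of Ritt measures, even among symmetric measures.

The main tool is a Calder\'on--Zygmund decomposition defined by the random walk itself, which requires no pointwise estimates for the kernels.
\end{abstract}

\maketitle

\section{Introduction}

We study the behaviour on $\ell^1:=\ell^1(\Z)$ of the solutions of the discrete evolution equation
\[
u_{n+1}=\mu*u_n,\qquad u_0=f,
\]
where $\mu$ is a probability measure on $\Z$, and of their time differences. Put $Tf=\mu*f$ and $D=I-T$. The objects of interest are the maximal operators
\[
M_mf=\sup_{n\ge1}n^m|D^mT^nf|,\qquad m=0,1,2,\dots
\]

We identify a sequence $\sigma\in\ell^1$ with the operator $f\mapsto\sigma*f$, and write convolution as a product. We denote by $\|\sigma\|$ its $\ell^1$ norm and by $[\sigma]$ its weak type norm,
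\[
[\sigma]=\sup_{\|f\|_1\le1}\|\sigma*f\|_{1,\infty},\qquad
\|g\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\#\{|g|>\lambda\}.
\]
Three properties of $\mu$ will be compared:
\begin{enumerate}
\item[(i)] The \emph{maximal inequalities of all orders}: $\|M_mf\|_{1,\infty}\le C_m\|f\|_1$ for every $m\ge0$.
\item[(ii)] The \emph{Ritt property}: $\sup_{n\ge1}n\|DT^n\|<\infty$.
\item[(iii)] The \emph{weak Ritt property}:
\begin{equation}\label{eq:wr}
\sup_{n\ge1}n^m[D^mT^n]<\infty\quad\text{for every } m\ge1.
\end{equation}
\end{enumerate}
Clearly (i) implies (iii). So does (ii), since $\|D^mT^n\|\le\|DT^{\lfloor n/m\rfloor}\|^m$.

In \cite[Question~1]{Cuny}, C.~Cuny asks which measures satisfy the inequalities in (i). In \cite[Section~2.1]{Cuny} he observes that it is ``unclear (and probably not true)'' whether the set of measures satisfying them for every $m$ is convex and stable under convolution. Our answers are given in Theorems~\ref{thm:char}, \ref{thm:stable} and~\ref{thm:example}. We begin with a characterization in which no maximal function appears.

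\begin{thm}\label{thm:char}
Let $\mu$ be a probability measure on $\Z$. The operators $M_m$ are of weak type $(1,1)$ for every $m\ge0$ if and only if $\mu$ has the weak Ritt property.
\end{thm}

Let $\mathcal W$ be the set of these measures. The next result settles the stability question, in the direction opposite to the expected one.

\begin{thm}\label{thm:stable}
If $\mu_1,\mu_2\in\mathcal W$ and $0<p<1$, then $\mu_1*\mu_2$ and $p\mu_1+(1-p)\mu_2$ belong to $\mathcal W$.
\end{thm}

The analogous statement for Ritt measures is due to N.~Dungey \cite[Proposition~3.2]{Dungey}. Theorem~\ref{thm:stable} does not reduce to it, because $\mathcal W$ contains measures very far from being Ritt. Recall that $\|DT^n\|=O(n^{-1/2})$ whenever $\mu(0)>0$, by the binomial expansion of $T^n$.

\begin{thm}\label{thm:example}
There is a symmetric $\mu\in\mathcal W$, with $\mu(0)>0$ and $\mu(1)>0$, such that
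\[
\|\mu^{*n}-\mu^{*(n+1)}\|=n^{-1/2+o(1)},\qquad n\to\infty.
\]
\end{thm}

For strictly aperiodic $\mu$ and $p>1$, the boundedness of $M_0$ on $\ell^p$ is governed by the bounded angular ratio condition of A.~Bellow, R.~Jones and J.~Rosenblatt \cite{BJR}; see also \cite{CCL,LX}. At the endpoint, the weak type of $M_0$ was obtained in \cite{BJR} for symmetric unimodal measures. A.~Bellow and A.~P. Calder\'on \cite{BC} proved it for centered measures with a second moment, and C.~Wedrychowicz \cite{Wed} for some measures without one. The closest work to ours is \cite{Cuny}. There (i) is proved for Ritt measures whose Fourier transform is twice differentiable off the origin and satisfies certain bounds, and that subclass is shown to be convex and stable under convolution. Our results need no regularity of $\mu$ or $\widehat\mu$.

Several ingredients have precedents. Cutting a density at a fixed height and estimating the energy of the bounded part is close in spirit to the use of partial balayage by D.~Spector and C.~B. Stockdale \cite{SS}. For the Euclidean heat semigroup, a reduction from all times to one dyadic interval of times appears in \cite[Theorem~B]{WYZ}. Our comparison of a long walk with its independent blocks adapts the argument of B.~Bollob\'as and A.~Thomason \cite{BT} for thresholds. The splitting by heights behind Theorem~\ref{thm:example} goes back to C.~Fefferman \cite{Fef} and, for sparse sets, to M.~Christ \cite{Christ}.

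Cuny also mentions the stability question for a single value of $m$. We do not decide that variant; Remark~\ref{rem:finite} records what our proof gives for it. Nor do we decide whether $M_0$ is of weak type $(1,1)$ for every symmetric $\mu$.

Section~\ref{sec:cz} contains the Calder\'on--Zygmund decomposition. Theorems~\ref{thm:char}, \ref{thm:stable} and~\ref{thm:example} are proved in Sections~\ref{sec:char}, \ref{sec:stable} and~\ref{sec:example}, respectively. The facts about weak type norms that we use are independent of the rest and are postponed to Section~\ref{sec:tech}. Throughout, $A\lesssim B$ means $A\le CB$, where $C$ may depend on the measures and on the order $m$.

\section{A Calder\'on--Zygmund decomposition for random walks}\label{sec:cz}

Let $\widehat\mu(\theta)=\sum_x\mu(x)e^{ix\theta}$. In this section we assume only that
\begin{equation}\label{eq:bar}
|1-\widehat\mu(\theta)|\lesssim 1-|\widehat\mu(\theta)|,\qquad\theta\in[-\pi,\pi].
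\end{equation}
By Proposition~\ref{prop:bar}, this holds for weak Ritt measures. We denote by $\check T$ the adjoint of $T$ and put
\[
A_N=\frac1N\sum_{j=0}^{N-1}T^j,\qquad f^*=\sup_{N\ge1}A_N|f|.
\]

A sequence of functions $(V_l)_{l\ge0}$ is \emph{admissible of mass $a$} if, for all $l$,
\[
0\le V_l\le1,\qquad V_{l+1}\ge T^{2^l}V_l,\qquad\|V_l\|_1\le a .
\]
For $N=2^l$ we define
\begin{align*}
G_{0,l}h&=\max_{N/2\le n\le3N}\big(|(T^n-A_N)h|+|(\check T^n-A_N)h|\big),\\
G_{m,l}h&=\max_{N/2\le n\le3N}N^m|D^mT^nh|,\qquad m\ge1.
\end{align*}

\begin{prop}\label{prop:square}
If $(V_l)$ is admissible of mass $a$ and $m\ge0$, then
\[
\sum_{l\ge0}\|G_{m,l}V_l\|_2^2\lesssim a.
\]
\end{prop}

\begin{proof}
Let $N=2^l$, $z=\widehat\mu(\theta)$ and $t=N(1-|z|)$. By \eqref{eq:bar}, for $r\ge1$ and $n\ge N/2$,
\[
N^r|1-z|^r|z|^n\lesssim t^re^{-t/2}\lesssim\min(1,t).
\]
For $n\le3N$, the multipliers of $T^n-A_N$ and $\check T^n-A_N$ are bounded by $\min(2,4N|1-z|)\lesssim\min(1,t)$.

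We bound each maximum by its first term plus the sum of the at most $3N$ consecutive differences. The multiplier of each difference is $\lesssim N^{-1}\min(1,t)$. Since $\min(1,t)^2\lesssim1-|z|^{2N}$, Plancherel's theorem gives
\begin{equation}\label{eq:G}
\|G_{m,l}h\|_2^2\lesssim\|h\|_2^2-\|T^{2^l}h\|_2^2 .
\end{equation}

Now let $g_l=V_{l+1}-T^{2^l}V_l\ge0$. The operator $T$ preserves mass, so $\|V_0\|_1+\sum_l\|g_l\|_1\le a$. Also $\|V_{l+1}\|_2^2-\|T^{2^l}V_l\|_2^2\le2\|g_l\|_1$, because both functions take values in $[0,1]$. By telescoping,
\[
\sum_{l\ge0}\big(\|V_l\|_2^2-\|T^{2^l}V_l\|_2^2\big)\le\|V_0\|_2^2+2\sum_{l\ge0}\|g_l\|_1\le2a .
\]
Together with \eqref{eq:G}, this proves the result.
\end{proof}

In the next proposition, the piece $f_k$ plays the role of the bad cubes of size $2^k$, with size measured in time. It is hardly visible outside $E$ before time $2^k$, and afterwards it behaves like a good function.

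\begin{prop}\label{prop:cz}
Let $0\le f\in\ell^1$. There are a set $E\subset\Z$ with $\#E\lesssim\|f\|_1$ and a decomposition $f=\sum_{0\le k\le\infty}f_k$, $f_k\ge0$, with the following properties.
\begin{itemize}
\item[(i)] For all $k$ and all $n\ge1$,
\[
\|\one_{E^c}T^nf_k\|_1\le4n2^{-k}\|f_k\|_1 .
\]
In particular, $T^nf_\infty$ vanishes outside $E$.
\item[(ii)] For all $l\ge0$,
\[
T^{2^l}\sum_{k\le l}f_k=\sum_{j\ge0}V^j_l+R_l,
\]
where $(V^j_l)_{l\ge0}$ is admissible of mass $2^{-j}\|f\|_1$, $R_l\ge0$ and $\sum_l\|R_l\|_1\le\|f\|_1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $S_n$ be the sum of $n$ independent steps with law $\mu$, and let $\Omega_k=\{T^{2^k}f>1\}$. For $y\in\Z$, let $k(y)$ be the least $k\ge0$ such that
\[
\PP(y+S_{2^k}\in\Omega_k)\le\tfrac12,
\]
with $k(y)=\infty$ if there is none. Let $f_k$ be the restriction of $f$ to $\{k(y)=k\}$, and put
\[
E=\big\{x:\ \PP(x+S_n\in\Omega_k)>\tfrac1{20}\ \text{ for some } k\ge0,\ 2^{k-1}\le n\le2^k\big\}.
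\]

We first estimate $\#E$. The sequence $W_k=\min(T^{2^k}f,1)$ is admissible of mass $\|f\|_1$, and $A_{2^k}W_k\le2A_{2^{k+1}}f$. Hence, for $2^{k-1}\le n\le2^k$,
\[
\PP(x+S_n\in\Omega_k)\le\check T^nW_k(x)\le G_{0,k}W_k(x)+2f^*(x).
\]
Proposition~\ref{prop:square} and \eqref{eq:hopf} give $\#E\lesssim\|f\|_1$.

To prove (i), fix $y$, an integer $0\le\kappa<k(y)$, and $1\le n\le K/2$, where $K=2^\kappa$. Let $\pi=\PP(y+S_n\notin E)$ and $q=\lfloor K/n\rfloor$. We claim that $\pi<1/q$.

Suppose otherwise. Then $r=\lceil1/\pi\rceil$ satisfies $r\le q$ and $1\le r\pi\le2$. Among the first $K$ steps choose $r$ disjoint blocks of length $n$, with sums $\zeta_1,\dots,\zeta_r$. The events $B_i=\{y+\zeta_i\notin E\}$ are independent and have probability $\pi$, so their union has probability at least $1-e^{-1}$. By commutativity, $y+S_K$ equals $y+\zeta_i$ plus an independent sum of $K-n$ steps. The definition of $E$ therefore gives
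\[
\PP\big(B_i\cap\{y+S_K\in\Omega_\kappa\}\big)\le\pi/20 .
\]
It follows that
\[
\PP(y+S_K\notin\Omega_\kappa)\ge1-e^{-1}-\tfrac1{10}>\tfrac12,
\]
which contradicts $\kappa<k(y)$. This proves the claim, and so $\pi\le2n/K$.

Take $\kappa=k(y)-1$, or let $\kappa\to\infty$ if $k(y)=\infty$. We obtain
\[
\PP(y+S_n\notin E)\le4n2^{-k(y)}
\]
for $n\le2^{k(y)}/4$, and for larger $n$ this bound is trivial. Multiplying by $f(y)$ and summing gives (i).

We turn to (ii). If $k(y)=k<\infty$, write $\mu^{2^k}=\alpha_y+\beta_y$, where $\beta_y$ is the restriction of $\mu^{2^k}$ to $\Omega_k-y$. Then $\|\beta_y\|\le1/2$. Define
\[
u_{k,j}=\sum_{y:\,k(y)=k}f(y)\,\delta_y\,\alpha_y\,\beta_y^{\,j}.
\]
We have $\|u_{k,j}\|_1\le2^{-j}\|f_k\|_1$, and $u_{k,0}$ vanishes on $\Omega_k$. Since $\beta_y\le\mu^{2^k}$, we also have
\begin{equation}\label{eq:dom}
u_{k,j}\le T^{j2^k}u_{k,0}.
\end{equation}
For $l\ge k$, the identity
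\[
(\alpha+\beta)^q=\sum_{j=0}^{q-1}\alpha\beta^j(\alpha+\beta)^{q-j-1}+\beta^q,\qquad q=2^{l-k},
\]
yields
\[
T^{2^l}f_k=\sum_{j<2^{l-k}}T^{2^l-(j+1)2^k}u_{k,j}+R_{l,k},
\]
with $R_{l,k}\ge0$ and $\|R_{l,k}\|_1\le2^{-2^{l-k}}\|f_k\|_1$. We put
\[
R_l=\sum_{k\le l}R_{l,k},\qquad
V^j_l=\sum_{k:\,(j+1)2^k\le2^l}T^{2^l-(j+1)2^k}u_{k,j}.
\]
All the assertions in (ii) are now clear, except for $V^j_l\le1$.

By \eqref{eq:dom}, $V^j_l\le V^0_l$. Outside $\Omega_l$ we have $V_l^0\le T^{2^l}f\le1$. On $\Omega_l$ the term $u_{l,0}$ vanishes, so there $V^0_l=T^{2^{l-1}}V^0_{l-1}$ if $l\ge1$, and $V^0_0=0$. Induction on $l$ shows that $V^0_l\le1$.
\end{proof}

\section{Maximal inequalities of all orders}\label{sec:char}

Here we prove Theorem~\ref{thm:char}. Assume \eqref{eq:wr} and fix $m\ge0$. We start with the supremum over a single dyadic block of times. For $N=2^l$ and $s\in\{N,2N\}$, let
\[
B_{N,s}h=\max_{s\le n\le s+2N}N^m|D^mT^nh|.
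\]

\begin{prop}\label{prop:block}
We have $\|B_{N,s}h\|_{1,\infty}\lesssim\|h\|_1$. If, in addition, for some $E\subset\Z$ and $0<\delta\le1$,
\begin{equation}\label{eq:early}
\|\one_{E^c}T^nh\|_1\le\delta\,\frac nN\,\|h\|_1\quad\text{for all }n\ge1,
\end{equation}
then
\[
\|\one_{E^c}B_{N,s}h\|_{1,\infty}\lesssim\delta^{1/(3m+3)}\|h\|_1.
\]
\end{prop}

\begin{proof}
We may assume $\|h\|_1=1$. Put $g_n=N^mD^mT^nh$. For $J=1,2,4,\dots,N$, let $L=N/J$ and
\[
H_J=\max_{n}\big|g_n-\tfrac12(g_{n-L}+g_{n+L})\big|,
\]
where $n$ runs over the $J$ points $s+L,s+3L,\dots,s+2N-L$. By repeated bisection of the interval $[s,s+2N]$,
\begin{equation}\label{eq:bisect}
B_{N,s}h\le|g_s|+|g_{s+2N}|+\sum_JH_J .
\end{equation}
By \eqref{eq:avg},
\[
g_{n-L}-2g_n+g_{n+L}=N^mL^2D^{m+2}T^{n-L}A_L^2h.
\]
As $n-L\ge N$, the weak norm of this function is $\lesssim J^{-2}$ by \eqref{eq:wr} and \eqref{eq:ideal}. Then \eqref{eq:sums} gives $\|H_J\|_{1,\infty}\lesssim J^{-1}$. The first two terms of \eqref{eq:bisect} have weak norm $\lesssim1$. Another application of \eqref{eq:sums} proves the first assertion.

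Now assume \eqref{eq:early} and let $\gamma=\delta^{1/(m+1)}$. We claim that
\begin{equation}\label{eq:gamma}
\|\one_{E^c}g_n\|_{1,\infty}\lesssim\gamma,\qquad N\le n\le4N.
\end{equation}
This is immediate for $m=0$. For $m\ge1$, take $L=\lceil\gamma N\rceil\le N$ and write
\[
g_n=(N/L)^m(I-T^L)^mT^nh+N^mD^mT^n(I-A_L^m)h .
\]
By \eqref{eq:early}, the $\ell^1(E^c)$ norm of the first term is $\lesssim\gamma^{-m}\delta=\gamma$. The second term vanishes if $L=1$. Otherwise $L\le2\gamma N$, and by \eqref{eq:avg} and \eqref{eq:wr} its weak norm is $\lesssim L/N\le2\gamma$. This proves \eqref{eq:gamma}.

Consequently,
\[
\|\one_{E^c}H_J\|_{1,\infty}\lesssim J\min(J^{-2},\gamma)\le J^{-1/3}\gamma^{1/3}.
\]
The second assertion follows from \eqref{eq:bisect}, \eqref{eq:gamma} and \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Only the sufficiency of \eqref{eq:wr} needs proof. It is enough to consider $f\ge0$ and, by homogeneity, to show that $\#\{M_mf>C\}\lesssim\|f\|_1$ for some constant $C$. The term $n=1$ is bounded on $\ell^1$. Every $n\ge2$ lies in an interval $[2N,4N]$ with $N=2^l$, $l\ge0$, and there $n^m\le4^mN^m$.

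Apply Proposition~\ref{prop:cz}, and split $f$ into the pieces with $k>l$ and those with $k\le l$. Outside $E$ the piece $f_\infty$ does not contribute. For the pieces with $k\le l$ we write $T^n=T^{n-N}T^N$, with $N\le n-N\le3N$, and use part (ii) of the proposition. Outside $E$ we obtain
\[
\sup_{l\ge0}B_{2^l,2^{l+1}}f\le X+Y+Z+2f^*,
\]
where
\begin{gather*}
X=\sum_{d\ge1}\sup_{l\ge0}B_{2^l,2^{l+1}}f_{l+d},\qquad
Y=\sup_{l\ge0}B_{2^l,2^l}R_l,\\
Z=\sum_{j\ge0}\Big(\sum_{l\ge0}(G_{m,l}V^j_l)^2\Big)^{1/2}.
\end{gather*}
The term $2f^*$ is needed only for $m=0$. It comes from
\[
A_N\sum_jV^j_l\le A_NT^Nf\le2f^*.
\]

By Proposition~\ref{prop:cz}(i), the function $f_{l+d}$ satisfies \eqref{eq:early} with $\delta=2^{2-d}$. We use the second part of Proposition~\ref{prop:block} if $d\ge2$, and the first part if $d=1$. This gives
\[
\Big\|\one_{E^c}\sup_lB_{2^l,2^{l+1}}f_{l+d}\Big\|_{1,\infty}
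\lesssim2^{-d/(3m+3)}\sum_l\|f_{l+d}\|_1\le2^{-d/(3m+3)}\|f\|_1 .
\]
Hence $\|\one_{E^c}X\|_{1,\infty}\lesssim\|f\|_1$ by \eqref{eq:sums}. In the same way,
\[
\|Y\|_{1,\infty}\lesssim\sum_l\|R_l\|_1\le\|f\|_1.
\]
Finally, Proposition~\ref{prop:square} gives
\[
\|Z\|_2\lesssim\sum_{j\ge0}\big(2^{-j}\|f\|_1\big)^{1/2}\lesssim\|f\|_1^{1/2}.
\]
Thus, outside $E$, each of $X$, $Y$, $Z$ and $f^*$ exceeds $1$ at $O(\|f\|_1)$ points at most. Since $\#E\lesssim\|f\|_1$, the theorem follows.
\end{proof}

\section{Convolutions and convex combinations}\label{sec:stable}

A composition of two operators of weak type $(1,1)$ need not be of weak type $(1,1)$. The key to Theorem~\ref{thm:stable} is that the mixed time differences of two weak Ritt measures are nevertheless under control. Let $T_i$ and $D_i$ be the operators associated with $\mu_i$.

\begin{prop}\label{prop:mixed}
If $\mu_1$ and $\mu_2$ have the weak Ritt property, then for all integers $a,b\ge0$,
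\[
[D_1^aT_1^n\,D_2^bT_2^n]\lesssim n^{-a-b},\qquad n\ge1.
\]
\end{prop}

\begin{proof}
If $a=0$ or $b=0$, this follows from \eqref{eq:ideal}. Assume $a,b\ge1$. Put $r=a+b+1$, and let $N$ be the power of $2$ with $N\le n<2N$.

We first decompose the factor associated with $\mu_1$, omitting the index. Define
\[
P_L=I-(I-A_L^a)^r=A_L^a\sum_{i=0}^{r-1}(I-A_L^a)^i .
\]
Then $P_1=I$. By \eqref{eq:avg}, $\|D^aP_L\|\lesssim L^{-a}$, and $P_L-P_{2L}=D^rQ_L$ with $\|Q_L\|\lesssim L^r$. Therefore
\[
n^aD^aT^n=\sum_{J=1,2,4,\dots,N}F_J,
\]
where
\[
F_1=n^aD^aT^nP_N,\qquad F_J=n^aD^aT^n(P_{N/J}-P_{2N/J})\quad(J\ge2).
\]
These operators satisfy
\[
\|F_J\|\lesssim J^a,\qquad[F_J]\lesssim J^{-r}.
\]
For $J\ge2$, the second bound uses \eqref{eq:wr} with exponent $a+r$.

In the same way, $n^bD_2^bT_2^n=\sum_{J'}F'_{J'}$, with $\|F'_{J'}\|\lesssim J'^{\,b}$ and $[F'_{J'}]\lesssim J'^{\,-r}$. All the operators commute, so we may apply \eqref{eq:ideal} in either order:
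\[
[F_JF'_{J'}]\lesssim\min\big(J^{-r}J'^{\,b},\,J^aJ'^{\,-r}\big)\le\frac1{\max(J,J')}\le(JJ')^{-1/2}.
\]
We conclude by summing over dyadic $J$ and $J'$ with \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Theorem~\ref{thm:char}, it suffices to verify \eqref{eq:wr}.

For $T=T_1T_2$ we have $D=D_1+T_1D_2$. Hence
\[
D^mT^n=\sum_{a+b=m}\binom ma\,D_1^aT_1^n\,D_2^bT_2^n\,T_1^b,
\]
and Proposition~\ref{prop:mixed} applies to each term.

For $T=pT_1+(1-p)T_2$ we have $D=pD_1+(1-p)D_2$. Let $n_0=\lfloor\min(p,1-p)\,n/2\rfloor$. We may assume that $n$ is so large that $n_0\ge1$. Expand $T^n$ by the binomial theorem, and collect the terms in which both exponents are at least $n_0$. By Hoeffding's inequality,
\[
T^n=T_1^{n_0}T_2^{n_0}Q+R,\qquad\|Q\|\le1,\quad\|R\|\le2e^{-cn},
\]
for some $c=c(p)>0$. Expanding $D^m$ and using Proposition~\ref{prop:mixed} at time $n_0$, we get
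\[
[D^mT^n]\lesssim n_0^{-m}+e^{-cn}\lesssim n^{-m}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:finite}
The proofs are of finite order. The weak type of $M_m$ requires the bound in \eqref{eq:wr} only for the exponents $1,\dots,m+2$. Proposition~\ref{prop:mixed} uses it only up to the exponent $2(a+b)$. Thus $M_m$ is of weak type $(1,1)$ for $\mu_1*\mu_2$ and for $p\mu_1+(1-p)\mu_2$ as soon as $M_1,\dots,M_{2m+4}$ are of weak type $(1,1)$ for both $\mu_1$ and $\mu_2$.
\end{rem}

\section{A symmetric measure without the Ritt property}\label{sec:example}

The measure in Theorem~\ref{thm:example} is a mixture of jumps of infinitely many types. A single jump of a given type makes the effect of the previous types negligible in weak norm. The jumps are so sparse, however, that their number can still be read off from the position of the walk.

Let $U_1=(\delta_{-1}+\delta_0+\delta_1)/3$. Given $U_1,\dots,U_{j-1}$, choose an integer $\rho_j$ such that all of them are supported in $[-\rho_j,\rho_j]$. Let $U_j$ be the measure provided by Proposition~\ref{prop:sparse} for $\rho=\rho_j$, $L=L_j:=2^{j^2}$ and $\varepsilon=2^{-j^2}$. In particular,
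\begin{equation}\label{eq:absorb}
[(I-U_k)U_j]\le2^{-j^2},\qquad k<j.
\end{equation}
We define
\[
\mu=\sum_{j\ge1}2^{-j}U_j .
\]
This is a symmetric probability measure, with $\mu(0)>0$ and $\mu(1)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We first check \eqref{eq:wr}. Let $\Delta_k=\sum_{i\ge k}2^{-i}(I-U_i)$, so that $\Delta_1=D$ and $\|\Delta_k\|\le2^{2-k}$. For $m\ge1$,
\[
D^m=\sum_{k\ge1}(\Delta_k^m-\Delta_{k+1}^m)=\sum_{k\ge1}(I-U_k)Q_k,\qquad\|Q_k\|\lesssim2^{-km}.
\]
Let $\nu_j=\sum_{i\le j}2^{-i}U_i$, which has mass $1-2^{-j}$. For $j\ge2$ we have $\nu_j^n-\nu_{j-1}^n=U_jP_{j,n}$, where $P_{j,n}\ge0$ and $\|P_{j,n}\|\le e^{-n2^{-j}}$. Since $\mu^n=\nu_k^n+\sum_{j>k}U_jP_{j,n}$ for each $k$,
\[
D^mT^n=\sum_{k\ge1}(I-U_k)Q_k\nu_k^n+\sum_{j\ge2}\sum_{k<j}(I-U_k)U_jQ_kP_{j,n}.
\]
The $\ell^1$ norm of the first sum is
\[
\lesssim\sum_k2^{-km}e^{-n2^{-k}}\lesssim n^{-m}.
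\]
By \eqref{eq:absorb}, the term $(j,k)$ of the second sum has weak type norm
\[
\lesssim2^{-j^2}e^{-n2^{-j}}\lesssim2^{jm-j^2}n^{-m}.
\]
As $\sum_jj\,2^{(jm-j^2)/2}<\infty$, inequality \eqref{eq:sums} gives $[D^mT^n]\lesssim n^{-m}$. By Theorem~\ref{thm:char}, $\mu\in\mathcal W$.

The upper bound for $\|DT^n\|$ follows from $\mu(0)>0$, so it remains to prove the lower bound. Let $n$ be large, and let $k$ be the least integer with $L_k\ge4n$. Then $k=O(\sqrt{\log n})$, so $2^k=n^{o(1)}$. For $j\ge2$, let $\Sigma_j$ be the set of positive points of the support of $U_j$. These sets are pairwise disjoint. Given a sequence of at most $2n$ steps and $a\in\Sigma_j$, let $c_a$ be the number of steps equal to $a$ minus the number of steps equal to $-a$.

The numbers $c_a$ with $a\in\bigcup_{j\ge k}\Sigma_j$ depend only on the sum of the steps. Indeed, suppose that two sequences have the same sum, and let $j\ge k$ be the largest index for which their coefficients differ. By Proposition~\ref{prop:sparse}(ii), the steps of type $j$ contribute more than $L_j\rho_j$ in absolute value to the difference of the two sums. Those of smaller type contribute at most $4n\rho_j\le L_j\rho_j$, and those of larger type contribute nothing. This is impossible.

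Hence there is a function $\Phi$ on $\Z$ such that $\Phi(S_r)=\sum_{a\in\Sigma_k}|c_a|$ for all $r\le2n$. This sum equals the number of steps of type $k$, unless two of those steps have the same absolute value. By Proposition~\ref{prop:sparse}(i), that has probability $O(n^2L_k^{-3})=o(1)$. So the law of $\Phi(S_r)$ is within $o(1)$, in total variation, of the binomial law with parameters $r$ and $2^{-k}$.

Take $h=\lceil20\,(n2^k)^{1/2}\rceil$, which is at most $n$. The binomial laws for $r=n$ and $r=n+h$ have variances at most $2n2^{-k}$, and their means differ by at least $20\,(n2^{-k})^{1/2}$. Chebyshev's inequality gives $\|\mu^n-\mu^{n+h}\|\ge1$ for large $n$. Since $\|\mu^n-\mu^{n+h}\|\le h\|DT^n\|$, we conclude that
\[
\|DT^n\|\ge1/h=n^{-1/2-o(1)}.\qedhere
\]
\end{proof}

\section{Technical results about weak type norms}\label{sec:tech}

For any countable family of functions $g_i$,
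\begin{equation}\label{eq:sums}
\Big\|\sup_i|g_i|\Big\|_{1,\infty}\le\sum_i\|g_i\|_{1,\infty},\qquad
\Big\|\sum_i|g_i|\Big\|_{1,\infty}^{1/2}\le\sum_i\|g_i\|_{1,\infty}^{1/2}.
\end{equation}
Both are union bounds. For the second, split the level $\lambda$ into parts proportional to $\|g_i\|_{1,\infty}^{1/2}$. It is also clear that
\begin{equation}\label{eq:ideal}
[\sigma]\le\|\sigma\|,\qquad[\sigma\tau]\le[\sigma]\,\|\tau\|.
\end{equation}

Since $T$ is a positive contraction on $\ell^1$ and $\ell^\infty$, the Hopf--Dunford--Schwartz maximal ergodic theorem \cite[Chapter~VIII]{DS} gives
\begin{equation}\label{eq:hopf}
\|f^*\|_{1,\infty}\le\|f\|_1 .
\end{equation}
The averages $A_L$ satisfy, for integers $a,L\ge1$,
\begin{equation}\label{eq:avg}
DA_L=L^{-1}(I-T^L),\qquad I-A_L^a=DQ\quad\text{with }\|Q\|\le aL.
\end{equation}
The second formula holds because $A_L^a$ is a convex combination of the powers $T^j$ with $j<aL$.

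\begin{prop}\label{prop:bar}
If $\sup_nn[DT^n]<\infty$, then \eqref{eq:bar} holds.
\end{prop}

\begin{proof}
For every $\sigma\in\ell^1$ we have $|\widehat\sigma(\theta)|\le[\sigma]$. To see this, take $f(x)=e^{-ix\theta}\one_{[1,L]}(x)$. Given $\eta>0$, the inequality $|\sigma*f|>|\widehat\sigma(\theta)|-\eta$ holds at $L-O_\eta(1)$ points, and we let $L\to\infty$.

Thus $z=\widehat\mu(\theta)$ satisfies $n|z|^n|1-z|\le C$ for all $n$. If $|z|=1$, this forces $z=1$. If $|z|\le1/2$, there is nothing to prove. Otherwise take $n=\lfloor(1-|z|)^{-1}\rfloor$. Then $|z|^n\ge1/4$ and $2n\ge(1-|z|)^{-1}$, so $|1-z|\le8C(1-|z|)$.
\end{proof}

The last proposition supplies the measures used in Section~\ref{sec:example}.

\begin{prop}\label{prop:sparse}
Let $\rho\ge1$ and $L\ge2$ be integers, and let $\varepsilon>0$. There is a symmetric probability measure $U$, supported on $\Sigma\cup(-\Sigma)$ for a finite set $\Sigma$ of positive integers, such that:
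\begin{itemize}
\item[(i)] $U(x)\le L^{-3}$ for all $x$.
\item[(ii)] $|\sum_{a\in\Sigma}c_aa|>L\rho$ whenever $c_a\in\Z$ and $0<\sum_a|c_a|\le L$.
\item[(iii)] $[\sigma U]\le\varepsilon$ for every $\sigma$ supported in $[-\rho,\rho]$ with $\sum_x\sigma(x)=0$ and $\|\sigma\|\le2$.
\end{itemize}
\end{prop}

\begin{proof}
Fix an integer $H\ge8/\varepsilon$, and let $b$ be a large integer. Put $d_h=b^{3h}$ for $1\le h\le H$, and $q=b^{3HL+1}$. Choose integers $a_{h,i}$, $1\le i\le d_h$, independently and uniformly in $[1,q]$, and define
\[
U^{(h)}=\frac1{2d_h}\sum_{i=1}^{d_h}(\delta_{a_{h,i}}+\delta_{-a_{h,i}}),\qquad U=\frac1H\sum_{h=1}^HU^{(h)}.
\]

There are at most $(5b^{3H})^L$ nonzero integer vectors $(c_{h,i})$ with $\sum|c_{h,i}|\le L$. For each of them, the probability that $|\sum c_{h,i}a_{h,i}|\le L\rho$ is at most $(2L\rho+1)/q$. So, with probability tending to $1$ as $b\to\infty$, the points $a_{h,i}$ are distinct and (i) and (ii) hold.

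For fixed $h$ and $\theta$, Hoeffding's inequality gives
\[
\PP\Big(\big|\widehat{U^{(h)}}(\theta)-\EE\widehat{U^{(h)}}(\theta)\big|>(b/d_h)^{1/2}\Big)\le2e^{-b/2}.
\]
The difference inside the absolute value is $2q$-Lipschitz in $\theta$. A union bound over a net of mesh $q^{-2}$ shows that, with probability tending to $1$, it is at most $2(b/d_h)^{1/2}$ in absolute value for all $h$ and $\theta$. We fix a choice of points with all these properties.

Let $\sigma$ be as in (iii). For $|\theta|\le\pi$,
\[
\big|\EE\widehat{U^{(h)}}(\theta)\big|\le\frac{\pi}{q|\theta|},\qquad|\widehat\sigma(\theta)|\le\min(2,2\rho|\theta|).
\]
Therefore, for large $b$,
\begin{equation}\label{eq:fourier}
\sup_\theta\big|\widehat\sigma(\theta)\widehat{U^{(h)}}(\theta)\big|\le5(b/d_h)^{1/2}.
\end{equation}

Given $f\in\ell^1$, split $f=f_h^{\rm low}+f_h^{\rm mid}+f_h^{\rm high}$ according to whether
\[
|f|\le b^{3h-2},\qquad b^{3h-2}<|f|\le b^{3h+1},\qquad\text{or}\qquad|f|>b^{3h+1}.
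\]
By \eqref{eq:fourier},
\[
\Big\|\frac1H\sum_h\sigma U^{(h)}f_h^{\rm low}\Big\|_2^2\le\frac{25}b\,\|f\|_1 .
\]
The functions $f_h^{\rm mid}$ have disjoint supports, so
\[
\Big\|\frac1H\sum_h\sigma U^{(h)}f_h^{\rm mid}\Big\|_1\le\frac2H\,\|f\|_1 .
\]
Finally, the support of $\sigma U^{(h)}f_h^{\rm high}$ has at most $2(2\rho+1)d_hb^{-3h-1}\|f\|_1$ points. Adding up,
\[
\#\{|\sigma Uf|>1\}\le\Big(\frac{100+2H(2\rho+1)}b+\frac4H\Big)\|f\|_1\le\varepsilon\|f\|_1
\]
for large $b$. By homogeneity, this is (iii).
\end{proof}

\end{document}
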